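# Finitely Based Pseudorecursive Varieties of Semigroups and of Monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A variety is *pseudorecursive* if its equational theory is undecidable although, for each $n$, its identities in $n$ variables form a decidable set. Wells found finitely based examples among semigroups with additional operations. We construct a finitely based pseudorecursive variety of semigroups with no additional operation, and one of monoids. The equational theory may have any nonzero recursively enumerable degree, while every $n$-variable part is decidable in polynomial time. We also show that the property of defining a pseudorecursive variety is $\Pi^0_4$-complete.

## §0. INTRODUCTION

Write $\mathrm{Eq}(\mathcal V)$ for the set of identities of a variety $\mathcal V$, and $\mathrm{Eq}_n(\mathcal V)$ for the set of those with at most $n$ distinct variables. One can ask for either of two things.

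(1) A single algorithm deciding $\mathrm{Eq}(\mathcal V)$.

(2) For each $n$, an algorithm deciding $\mathrm{Eq}_n(\mathcal V)$, that is, solving the word problem of the $\mathcal V$-free algebra of rank $n$.

Wells [12] calls $\mathcal V$ *pseudorecursive* when (2) is possible and (1) is not. Our subject is whether a finitely based variety of semigroups can be pseudorecursive.

Examples with an infinite recursive basis are comparatively easy to find, and can be locally finite (see Jackson [2]). Wells [12, 13] gave finitely based examples in richer languages. In [14] he came down to semigroups with one extra unary operation or one distinguished element, and deferred pure semigroups to a later paper. We know of no published construction for pure semigroups, or for monoids. Delić [1] gave a finitely based variety, again not of semigroups, with undecidable equational theory and solvable word problems. Murskii [6] found finitely based varieties of semigroups and of monoids with undecidable equational theory, but in his construction two variables already suffice for undecidability.

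We prove that the answer is yes for both semigroups and monoids, and that the sets $\mathrm{Eq}_n$ can be prescribed almost freely. For every recursively enumerable $A\subseteq\omega\times\omega$ we give a finitely based variety and a number $r$ such that $\mathrm{Eq}$ is Turing equivalent to $A$, while $\mathrm{Eq}_n$ is equivalent in polynomial time to $\{(N,m)\in A: N\le n-r\}$.

The guiding idea comes from Mekler, Nelson and Shelah [4], who used it to separate the word problem for finitely presented algebras from its uniform version. In their variety a given algebra has room for only finitely many computations, and special laws collapse any computation that is malformed or halts. Finitely much information, which need not be computable from the presentation, then settles its word problem.

To carry this over to free semigroups one must deal with substitution. There are no constants, and an identity in many variables has instances in few variables. In a monoid a variable can also be erased. Our remedy is a law under which a letter lying in two different squares drops out of the word. A surviving word in $n$ letters has at most $n$ squares. We write the input $N$ as $N$ squares, so that only finitely many values of $N$ survive in rank $n$. A simpler bound of this kind, on the length of nonzero products, underlies the example of Wells described in [4, §7]. The working space of our automaton is a square-free word. The use of power-free words for this purpose goes back to Murskii [6] and Sapir (see [3, 9]).

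Two questions remain. We do not know whether a finitely based variety of groups can be pseudorecursive. Nor do we know how small the shift $r$ can be made.

## §1. DEFINITIONS

Words are taken over a countable set of letters, which serve as variables. A *substitution* is an endomorphism of the free monoid, and may erase letters. Given a set of monoid laws, $w\approx w'$ means that $w'$ is obtained from $w$ by finitely many replacements of a factor $\theta(P)$ by $\theta(P')$, where $\theta$ is a substitution and $P\approx P'$ or $P'\approx P$ is a law. The relation $\approx$ is preserved by substitutions.

A word is *linear* if no letter occurs in it twice. A *square of* $w$ is an **occurrence** in $w$ of a factor $UU$ with $U$ nonempty, and $U$ is its *root*. A word without squares is *square-free*. Cubes are likewise understood to be nonempty.

Define an endomorphism $h$ of $\{a,b,c\}^*$ by
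$$h(a)=abcab,\qquad h(b)=acabcb,\qquad h(c)=acbcacb .$$
None of these words is a prefix of another, so $h$ is injective.

**Proposition 1.1** (Thue [11]). *If $W$ is square-free, so is $h(W)$.*

The converse is obvious. We also use the following observation, which goes back to Post [7].

**Proposition 1.2.** *Let $f$ be a partial function on a set, and let $\sim$ be the equivalence relation generated by the pairs $(\xi,f(\xi))$. Then $\xi\sim\eta$ if and only if $f^i(\xi)=f^j(\eta)$ for some $i,j\ge0$.*

Proof. The latter condition defines an equivalence relation which is contained in $\sim$ and contains the generating pairs. ∎

Fix a recursively enumerable set $A\subseteq\omega\times\omega$, and a register machine $M$ (see [5]) which halts on input $(N,m)$ exactly when $(N,m)\in A$. Let $M$ have $k-1$ registers. In statements about running time, numbers are written in unary.

## §2. THE FINITELY BASED VARIETY

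### 2.1 THE AUTOMATON

We use the following symbols:

- finitely many *states*, among them $E$, $T$, $F$, $H$;
- *heads* $p_1,\dots,p_k,s$ and *fences* $\#$, $\dashv$, together called *markers*;
- *work letters* $a,b,c$;
- an input symbol $\tau$, and a symbol $*$ standing for unreadable material.

A *tape* is a word in these symbols in which no marker occurs twice and nothing follows $\dashv$. If its first symbol is a state, this is the *state of the tape*.

An instruction rewrites an initial segment of a tape. In the instructions below, $t$ stands for an arbitrary word. The state $H$ has no instructions. Each other state $q$ controls one head $p$ and looks in one direction.

If $q$ looks right, its instructions have the forms
$$q\,t\,p\sigma\to q'\,t\,p\sigma\qquad\text{or}\qquad q\,t\,p\sigma\to q'\,t\,\sigma p ,$$
with at most one for each $\sigma$. Here $\sigma$ is a work letter, $\tau$, or a marker other than $p$. If $q$ looks left, the roles of $p\sigma$ and $\sigma p$ are interchanged, and there may also be one instruction $qp\to q'p$. The only exception to these forms is the first instruction for $E$ below. No instruction interchanges a head with $\dashv$, or $s$ with $\#$.

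At most one instruction applies to a tape, in at most one way, so every tape has a well defined *run*. The *class* of a tape consists of all tapes obtained from it by applying instructions forwards and backwards.

The instructions for $E$ and $F$ are
$$\begin{array}{ll}
E\,t\,s\sigma\to E\,t\,h(\sigma)s & (\sigma=a,b,c),\\
E\,t\,sp_j\to E\,t\,p_js & (1\le j\le k),\\
E\,t\,s{\dashv}\to T\,t\,s{\dashv},\\
F\,t\,\sigma s\to F\,t\,s\sigma & (\sigma=a,b,c,p_1,\dots,p_k),\\
F\,t\,\#s\to E\,t\,\#s .
\end{array}$$
We call the last one *growth*. It is the only instruction that enters $E$ from another state.

The *trace* of a tape is obtained in two steps. If the state is $E$, apply $h$ to every work letter to the right of $s$. Then delete the state and the heads. A tape is *clean* if it has a state, contains all the heads, has $s$ to the right of $\#$, and has trace
$$\tau^N\,Y\,\#\,W\dashv\qquad(Y,W\in\{a,b,c\}^*,\ W\text{ nonempty}).$$
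It is *perfect* if, in addition, $Y$ and $W$ are square-free.

The state $T$ and the unnamed states control only $p_1,\dots,p_k$, and carry out the following *test*, beginning in $T$.

(i) The head $p_1$ moves left to the state and then right to $\dashv$, checking that the tape is clean. This is a regular condition, so finitely many states suffice. If the tape is not clean, the run stops, in a state other than $F$ and $H$.

(ii) The heads $p_2,\dots,p_k$ represent the registers of $M$, the value of a register being the number of work letters between $\#$ and its head. Passing over another head does not alter that head's value, so the registers can be tested and changed independently. They are set to zero, and $p_1$ is used to load the input $(N,|Y|)$. Then $M$ is simulated for at most $|W|$ steps, with $p_1$ as a clock. The attempt is abandoned if a register would exceed $|W|$.

(iii) If $M$ has halted, the state $H$ is entered. Otherwise $p_k,\dots,p_1$ are moved in turn to the far left, and the state $F$ is entered.

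**Lemma 2.1.** *Every instruction other than growth preserves the trace. Growth multiplies its length by a factor between $1$ and $7$. If a tape is clean, so is every tape in its class, with the same $N$ and $Y$. If it is perfect, so is every tape in its class.*

Proof. The first statement is seen by inspection; for the passage from $E$ to $T$, recall that nothing follows $\dashv$. Growth applies $h$ to the work letters of the trace that lie to the right of $\#$. Every instruction preserves the set of markers present and the relative order of $s$ and $\#$. The remaining statements follow, using Proposition 1.1 and its converse. ∎

A *standard* tape is a clean tape of the form
$$[N,Y,W]=E\,p_1\cdots p_k\,\tau^N\,Y\,\#\,s\,W\dashv .$$
Its run either ends in state $H$ or meets $[N,Y,h(W)]$ as the next standard tape.

**Lemma 2.2.** *If $(N,|Y|)\in A$, the run of $[N,Y,W]$ ends in state $H$. Otherwise its class contains no tape in state $H$, and the standard tapes in its class are exactly*
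$$[N,Y,h^i(W_0)]\qquad(i\ge0).$$
*Here $W_0$ is the unique word outside the image of $h$ such that $W=h^j(W_0)$ for some $j\ge 0$.*

Proof. Since $|h^i(W)|\to\infty$, some test succeeds exactly when $(N,|Y|)\in A$. If none does, the run is infinite, and Proposition 1.2 excludes tapes in state $H$ from the class. The tapes listed all lie on the run of $[N,Y,W_0]$. Conversely, a standard tape in the class has the form $[N,Y,W']$, and its run merges with that one. So $h^i(W')=h^{i'}(W_0)$ for some $i,i'$. Injectivity and the choice of $W_0$ give $i'\ge i$ and $W'=h^{i'-i}(W_0)$. ∎

### 2.2 DEFINITION OF THE VARIETY

Choose an odd $r\ge5$ and letters $x_0,\dots,x_{r-1}$, with subscripts read modulo $r$. We take $r$ large enough to identify the states, the markers, the work letters and two brackets $\langle$, $\rangle$ with distinct letters among $x_0,\dots,x_{r-3}$. Put
$$G=\prod_{j=0}^{r-1}x_{2j}\,x_{2j}\,x_{2j+1}\,x_{2j}.$$
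For every $i$, the word $G$ contains $x_ix_ix_{i+1}x_i$. We call these occurrences of $x_ix_i$, and their images under substitutions, the *displayed* squares. Two properties of $G$ will be needed.

(G1) If $\theta$ erases some but not all of the $x_i$, then $\theta(G)$ contains a cube. Indeed, for some $i$ it erases $x_{i+1}$ and not $x_i$.

(G2) No word of length two occurs twice in $G$, because $0,1,-1,2$ are distinct modulo $r$. The last three letters of $G$ are $x_{r-2}x_{r-1}x_{r-2}$.

Let $t,t',u,u',v,v',z$ be further letters. For a word $B$, let $B^{(i)}$ be the result of substituting $uzv$ for $x_i$. The monoid variety $\mathcal V_A$ is defined by the following finitely many laws.

**I.** $u^3\approx u^4,\qquad u^3v\approx vu^3,\qquad (uv)^3\approx u^3v^3$.

**II.** $B\approx Bz^3$, for each of the words $B$ in the list
$$(uzvzt)^2,\qquad (uzv)^2\,t\,(u'zv')^2,\qquad uzuzvzv,\qquad zuzuz .$$

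(These laws limit the squares of a word.)

**III.** $B\approx Bz^3$, for $B=z\,t\,G^{(i)}$ and $B=(G\,t\dashv)^{(i)}\,t'z$, where $0\le i<r$.

(These keep the letters of a computation from occurring outside it.)

**IV.** For each marker $\mu$, the law $G\,t\,\mu\,t'\mu\approx G\,t\,\mu\,t'\mu\,\mu^3$. Also
$$G\,t\,\langle\,\rangle\approx G\,t\,\langle\,\rangle\,x_0^3,\qquad GH\approx GH\,x_0^3 .$$

(A repeated marker, an erased input letter, or halting causes a collapse.)

**V.** For each instruction $\alpha\to\beta$, the law $G\bar\alpha\approx G\bar\beta$. Here $t$ is read as a letter, and the bar replaces $\tau$ by $\langle zz\rangle$.

The two sides of each law contain the same letters. From now on $\approx$ refers to these laws.

### 2.3 LIVE WORDS AND THEIR TAPES

A *header* of a word $w$ is a factorization $w=w_1\theta(G)w_2$, where $\theta$ assigns a nonempty word to each $x_i$. We refer to it simply as $\theta$, and call the letters of $\theta(G)$ its *constants*.

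**Definition.** A word $w$ is *live* if it satisfies the following two conditions.

(L1) Every square of $w$ has a linear root, and no letter occurs in two different squares of $w$.

(L2) For every header $w=w_1\theta(G)w_2$:

- no constant of $\theta$ occurs in $w_1$, or in $w_2$ after an occurrence of $\theta(\dashv)$;
- for no marker $\mu$ does $w_2$ contain two disjoint occurrences of $\theta(\mu)$;
- $w_2$ does not contain $\theta(\langle\,\rangle)$ and does not begin with $\theta(H)$.

A word is *non-degenerate* if every word equivalent to it is live, and *degenerate* otherwise.

**Lemma 2.3.** *A live word contains no cube. It can be changed only by a law from* V, *under a substitution that erases no $x_i$.*

Proof. If $\theta(z)$ is nonempty and $B$ is listed in II, then $\theta(B)$ violates (L1). Erasing $u$ in $zuzuz$ shows that this includes cubes. Both sides of a nontrivial instance of I contain a cube.

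In a nontrivial instance of III or IV, the image of $G$ (or $G^{(i)}$) is nonempty. By (G1), both sides contain a cube or violate (L2). An instance of V is trivial if all the $x_i$ are erased, and has a cube on both sides if only some are. ∎

**Lemma 2.4.** *Let $w$ satisfy* (L1). *For each header $\theta$, the words $\theta(x_i)$ are linear and no two of them share a letter. Different headers share no constant.*

Proof. The words $\theta(x_i)$ are roots of different squares, which gives the first statement.

Suppose $\theta(x_i)$ and $\theta'(x_j)$ share a letter. Then their displayed squares are the same occurrence. The letter following it belongs to both $\theta(x_{i+1})$ and $\theta'(x_{j+1})$. Continuing in this way, we find that the two headers have the same $r$ displayed squares. Reading these from left to right shows that the headers coincide. ∎

Let $w$ be live, with headers $\theta_1,\dots,\theta_l$, and let $\theta$ be one of them. A *token* of $\theta$ is an occurrence, to the right of $\theta(G)$, of a word
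$$\theta(\langle)\,ZZ\,\theta(\rangle).$$
By (L2), $Z$ is nonempty. Moreover, $Z$ contains no constant of any header. For otherwise $ZZ$ would be a displayed square of some $\theta'$. The letter following it would be a constant of both $\theta'$ and $\theta$, so $\theta'=\theta$, contrary to the position of the token.

The *items* of $\theta$ are its tokens and the occurrences to the right of $\theta(G)$ of the words $\theta(\sigma)$, where $\sigma$ is a state, marker or work letter. Two overlapping occurrences of a linear word coincide. Together with Lemma 2.4 and the preceding paragraph, this shows that all items of all headers are disjoint from one another and from the factors $\theta_i(G)$. A *segment* of $\theta$ is a maximal factor made up of consecutive items of $\theta$.

To obtain the *tape of* $\theta$, read $w$ from the end of $\theta(G)$, stopping after $\theta(\dashv)$ if it occurs. Write $\sigma$ for an item $\theta(\sigma)$, write $\tau$ for a token, and write $*$ for each maximal stretch of other material. By (L2) the result is a tape and accounts for all the items of $\theta$.

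Let $\xi_i$ be the tape of $\theta_i$, and let $\eta_i$ range over its class. Instructions act within the $*$-free parts of a tape. They never empty such a part or alter the number of symbols $\tau$ in it. We may therefore define
$$w(\bar\eta)=w(\eta_1,\dots,\eta_l)$$
by replacing each segment of each $\theta_i$ with the corresponding part of $\eta_i$. Symbols other than $\tau$ are translated by $\theta_i$. The symbols $\tau$ are translated by the original tokens, in their original order.

**Proposition 2.5.**

(a) *$w(\bar\eta)\approx w$.*

(b) *If $w(\bar\eta)$ satisfies* (L1), *its headers are $\theta_1,\dots,\theta_l$. If it is live, their items are just the inserted ones, and their tapes are $\eta_1,\dots,\eta_l$.*

(c) *If all the words $w(\bar\eta)$ are live, they form the $\approx$-class of $w$, and $w$ is non-degenerate.*

Proof. (a) Applying an instruction to one $\eta_i$ amounts to applying a law from V.

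(b) Segments begin and end with constants. Hence $w$ and $w(\bar\eta)$ have the same maximal factors free of the constants of $\theta_1,\dots,\theta_l$. These headers persist in $w(\bar\eta)$. By Lemma 2.4, any further header would lie in one of those maximal factors, and so would already occur in $w$.

Now suppose $w(\bar\eta)$ is live, and consider an item of $\theta_i$ in it. It must meet an inserted segment, since otherwise it would be an item of $w$ outside all segments. If it is not a token, Lemma 2.4 makes it equal to an inserted item. If it is a token, it shares a bracket or part of its interior with an inserted token. The interior of a token is a maximal factor free of constants, so the two tokens coincide.

(c) By Lemma 2.3 and (b), any change that a law makes to $w(\bar\eta)$ is the application of an instruction, forwards or backwards, to one $\eta_i$. ∎

## §3. UNDECIDABILITY OF THE EQUATIONAL THEORY

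Let $Y_m$ be the prefix of length $m$ of $h^i(a)$, for the least sufficiently large $i$. It is square-free. With new distinct letters $z_1,\dots,z_N$, put
$$w_{N,m}=G\,E\,p_1\cdots p_k\,\langle z_1z_1\rangle\cdots\langle z_Nz_N\rangle\,Y_m\,\#\,s\,a\dashv .$$
This word has $r+N$ distinct letters.

**Theorem 3.1.** *$\mathcal V_A$ satisfies $w_{N,m}\approx w_{N,m}\,x_0^3$ if and only if $(N,m)\in A$.*

The point is that a perfect computation never sets off laws I–IV by accident. We prove this in the generality needed in §5.

**Lemma 3.2.** *Let the words $\theta(x_i)$ be nonempty and linear, no two sharing a letter, and call their letters constants. Let $P,S,Z_1,\dots,Z_N$ contain no constants, where the $Z_j$ are nonempty and no two of them share a letter. Let $C$ be the translation by $\theta$ of a perfect tape, the $j$th $\tau$ being translated as $\theta(\langle)Z_jZ_j\theta(\rangle)$. Then every square of $P\,\theta(G)\,C\,S$ that contains a constant is displayed.*

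Proof. Suppose first that $\theta$ is the identity. Each maximal string of work letters in $C$ is square-free: it is a factor of $Y$ or $W$, or its image under $h$ is a factor of $W$. In particular, equal constants are adjacent only in the displayed squares. So let $UU$ be a square containing a constant, with $|U|\ge2$.

A factor of length two that occurs only once in the whole word can lie in $UU$ only across its middle. By (G2), both $x_{r-2}x_{r-1}$ and $x_{r-1}x_{r-2}$ occur only once. Thus $UU$ does not contain all of the last three positions of $G$, and it lies in $PG$ or in $x_{r-1}x_{r-2}CS$.

In $PG$, each factor of length two containing a constant occurs only once. Since $U$ has such a factor, this case is impossible.

In $x_{r-1}x_{r-2}CS$, the first two letters, the state and the markers each occur once, so $UU$ contains none of them. As $S$ has no constants, $UU$ lies in a factor of $C$ consisting of tokens followed by work letters. If $U$ contains a letter which is not a constant, it has a factor $\langle d$ or $d\rangle$ with $d$ a letter of some $Z_j$. Such a factor occurs only once in $C$. If $U$ contains only constants, then $UU$ is a factor of $\rangle\langle$ or of $\rangle Y'$, where $Y'$ is a square-free word in the work letters. Both alternatives are impossible.

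Now let $\theta$ be arbitrary. Choose one letter from each $\theta(x_i)$, taking a letter of $U$ whenever possible, and erase all other constants. By the case just treated, $UU$ becomes a displayed square. Hence $U$ uses only letters of a single $\theta(x_i)$, and $UU$ lies inside the displayed square $\theta(x_i)^2$. Linearity forces it to be that square. ∎

**Lemma 3.3.** *In the setting of Proposition 2.5, suppose that $\xi_i$ is perfect and its class has no tape in state $H$. If $w(\bar\eta)$ is live and $\bar\eta'$ differs from $\bar\eta$ only in the $i$th place, then $w(\bar\eta')$ is live.*

Proof. A clean tape contains no $*$, so
$$w(\bar\eta)=P\,\theta_i(G)\,C\,S,\qquad w(\bar\eta')=P\,\theta_i(G)\,C'S,$$
where $C$ and $C'$ translate perfect tapes and have the same tokens. Since $w(\bar\eta)$ is live, Lemma 3.2 applies to both words. Their squares, apart from the displayed squares of $\theta_i$, lie in $P$, in $S$, or in the interiors $Z_jZ_j$. So (L1) passes to $w(\bar\eta')$, and by Proposition 2.5(b) it has the same headers.

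Condition (L2) holds for $\theta_i$, because $P$ and $S$ have none of its constants and $\eta_i'$ is clean and not in state $H$. The constants of any other header occur only in $P$ and $S$, so (L2) for that header is unaffected. ∎

**Proof of Theorem 3.1.** By Lemma 3.2, the squares of $w_{N,m}$ are the displayed ones and the $z_jz_j$. Thus (L1) holds. By Lemma 2.4 the initial $G$ is the only header, and (L2) is clear. The tape of this header is the perfect tape $[N,Y_m,a]$.

If $(N,m)\in A$, Lemma 2.2 shows that $w_{N,m}$ is equivalent to a word beginning with $GH$. Laws IV and I then give the identity.

If $(N,m)\notin A$, then $w_{N,m}$ is non-degenerate by Lemmas 2.2 and 3.3 and Proposition 2.5(c). It is therefore not equivalent to any word containing a cube. ∎

## §4. THE DEGENERATE CASE

Call a letter $d$ *dead in* $w$ if $w\approx wd^3$. Such a letter occurs in $w$, and $w$ is then degenerate. If $w'$ results from $w$ by erasing $d$, laws I give $w\approx w'd^3$.

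**Lemma 4.1.** *One can test in polynomial time whether a word is live and, if it is not, find a dead letter in it.*

Proof. Conditions (L1) and (L2) concern factorizations into a bounded number of parts, so they can be tested in polynomial time.

Each law in II–IV has the form $B\approx By^3$ for a letter $y$. If $w$ contains $\theta(B)$, then laws I give $w\approx w\,\theta(y)^3$ and show that every letter of $\theta(y)$ is dead in $w$. So it is enough to find such an instance with $\theta(y)$ nonempty.

A failure of (L2) is directly an instance from III or IV. A square with a nonlinear root is an instance of the first word in II. Two disjoint squares sharing a letter give an instance of the second.

There remain two different squares $UU$ and $U'U'$, with linear roots, whose overlap $O$ is nonempty.

Suppose $O$ is longer than one of the roots, say $U$. Then $O$ contains two equal letters at distance $|U|$, and the linearity of $U'$ gives $|U'|=|U|$. The union of the squares has period $|U|$ and length greater than $2|U|$. It therefore contains an instance of $zuzuz$ in which $z$ is sent to a letter.

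Otherwise, taking $UU$ to begin first, we have $U=U_1O$ and $U'=OU_2$. The union is $U_1OU_1OU_2OU_2$, an instance of $uzuzvzv$. ∎

For a finite set $D$ of letters, let $e_D$ be the product of the cubes $d^3$ with $d\in D$. By laws I, the order of the factors is immaterial.

**Lemma 4.2.** *Let $w,w'$ be non-degenerate, with no letter of $D$ in $w$ and no letter of $D'$ in $w'$. Then $we_D\approx w'e_{D'}$ if and only if $D=D'$ and $w\approx w'$.*

Proof. Suppose $we_D\approx w'e_{D'}$, and erase the letters of $D$. The left side becomes $w$, so the right side becomes a word without cubes. Hence $D'\subseteq D$. By symmetry $D=D'$, and the same erasure gives $w\approx w'$. The converse is clear. ∎

## §5. THE NON-DEGENERATE CASE

### 5.1 PLAN OF THE PROOF

By §4, it remains to recognize non-degenerate words and to compare them. Proposition 2.5 reduces this to questions about classes of tapes. We show that a class either is small enough to list, or contains a halted tape, or contains a standard tape. Only in the last case is information about $A$ required.

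### 5.2 CLASSES OF TAPES

**Lemma 5.1.** *Given a tape $\xi$, one can find in polynomial time one of the following:*

(i) *a tape in its class with state $H$;*

(ii) *a standard tape in its class;*

(iii) *a list of its whole class.*

Proof. Call an equivalence class under the instructions other than growth a *stage*. All tapes in a stage have the same trace. A tape is determined by its trace, its state and the positions of its heads; in state $E$ this uses the injectivity of $h$. So the size of a stage is bounded by a polynomial in the length of its trace.

An *exit* is a tape to which growth applies, and an *entry* is a tape produced by growth. By Proposition 1.2, a stage has at most one exit, and if it has one then the run of every tape in the stage reaches it.

Suppose a stage has both an entry and an exit. The run between them starts in state $E$ and ends in state $F$, so it performs the whole test. The tapes are therefore clean, the heads $p_j$ end at the far left, and growth turns the exit into a standard tape.

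Follow the run of $\xi$ until it stops, repeats a tape, or reaches a standard tape. By the last paragraph, this happens no later than the second growth. By Lemma 2.1, it takes polynomial time. Suppose neither (i) nor (ii) has been obtained, so that the run cycles or stops outside state $H$.

The run of a standard tape either ends in state $H$ or visits infinitely many tapes. It cannot merge with the run of $\xi$, so the class of $\xi$ contains no standard tape. Consequently no stage in this class has both an entry and an exit. The class then consists of one stage without an exit, together with the stages whose exits lead into it.

Each entry comes from just one exit. By Lemma 2.1, every trace in the class is at most seven times as long as that of $\xi$. So the class has polynomial size, and we list it by applying instructions in both directions. ∎

### 5.3 THE DECISION PROCEDURE

Put $A_n=\{(N,m)\in A: N\le n-r\}$.

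**Proposition 5.2.** *There is an algorithm with oracle $A$ which, given a word $w$, does one of two things. Either it finds a dead letter in $w$, or it establishes that $w$ is non-degenerate and produces a word equivalent to $w$ that depends only on the $\approx$-class of $w$. For fixed $n$, on words with at most $n$ distinct letters, it runs in polynomial time and needs only $A_n$.*

Proof. If $w$ is not live, use Lemma 4.1. Otherwise find its headers $\theta_1,\dots,\theta_l$ and their tapes, and apply Lemma 5.1 to each tape $\xi_i$.

In case (i), the letters of $\theta_i(x_0)$ are dead in $w$, by Proposition 2.5(a) and laws IV and I.

In case (iii), let $\Delta_i$ be the whole class of $\xi_i$.

In case (ii), let $[N,Y,W]$ be the standard tape found. The $N$ tokens and the $r$ displayed squares of $\theta_i$ give $N+r$ different squares of $w$. By (L1),
$$N+r\le n .$$
There are now three possibilities.

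- If $Y$ or $W$ has a square, put $[N,Y,W]$ in place of $\xi_i$. The resulting word is equivalent to $w$ and violates (L1), so Lemma 4.1 gives a dead letter.
- If $Y$ and $W$ are square-free and $(N,|Y|)\in A_n$, the letters of $\theta_i(x_0)$ are dead, by Lemma 2.2 and the argument for case (i). There is no need to follow the run.
- Otherwise the class consists of perfect tapes, none in state $H$. Let $\Delta_i=\{[N,Y,W_0]\}$, with $W_0$ as in Lemma 2.2.

If no dead letter has been found, test the words $w(\bar\eta)$ with $\bar\eta\in\Delta_1\times\dots\times\Delta_l$ for liveness. Since $l\le n$, there are polynomially many. If one of them is not live, Lemma 4.1 gives a dead letter.

If all of them are live, then repeated use of Lemma 3.3 shows that $w(\bar\eta)$ is live for every choice of $\bar\eta$ from the full classes. Thus $w$ is non-degenerate. By Proposition 2.5, any word equivalent to $w$ has the same headers, tokens, classes of tapes, and material outside the segments. Each $\Delta_i$ depends only on the class of $\xi_i$: it is the whole class when this is finite, and is determined by Lemma 2.2 when it is infinite. So the set of words tested depends only on the $\approx$-class of $w$, and we output its lexicographically least member. ∎

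**Theorem 5.3.** *For every recursively enumerable $A\subseteq\omega\times\omega$, the finitely based monoid variety $\mathcal V_A$ has the following properties.*

(a) *$\mathrm{Eq}(\mathcal V_A)$ is Turing equivalent to $A$.*

(b) *For each $n$, the sets $\mathrm{Eq}_n(\mathcal V_A)$ and $A_n$ are Turing equivalent in polynomial time.*

Proof. Theorem 3.1 reduces $A$ to $\mathrm{Eq}(\mathcal V_A)$, and reduces $A_n$ to $\mathrm{Eq}_n(\mathcal V_A)$ in polynomial time.

Conversely, take an identity in at most $n$ letters. Apply Proposition 5.2 to each side. Whenever a dead letter is found, record it, erase it and start again. After at most $n$ erasures on each side, the identity has been brought to an equivalent form $we_D\approx w'e_{D'}$ as in Lemma 4.2. It holds exactly when $D=D'$ and Proposition 5.2 gives the same output for $w$ and $w'$. ∎

Now take $A=K\times\{0\}$, with $K$ recursively enumerable and not recursive. Each $A_n$ is finite, so it can be built into the algorithm for rank $n$ as a table. This gives our main result for monoids.

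**Theorem 5.4.** *For every nonzero recursively enumerable degree there is a finitely based variety of monoids whose equational theory has that degree, and whose identities in $n$ variables are decidable in polynomial time for each $n$. In particular, there is a finitely based pseudorecursive variety of monoids.*

## §6. VARIETIES OF SEMIGROUPS

**Theorem 6.1.** *Theorems 5.3 and 5.4 hold for varieties of semigroups, in the language with multiplication alone. The varieties can be chosen so that every cube is a zero element.*

Proof. Take all identities obtained from laws I–V by erasing a set of letters, omitting those in which both sides become empty. The two sides of each law have the same letters, so this is a finite set of semigroup identities. Their instances under nonerasing substitutions are exactly the nonempty instances of I–V. Hence the semigroup variety they define satisfies exactly the identities of $\mathcal V_A$ between nonempty words. This proves the first statement.

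Now add $u^3v\approx u^3$. Cubes are central, so every cube becomes a zero. A degenerate word has a dead letter by Lemma 4.1, and so becomes zero. The new law cannot be applied to a live word, so the class of a non-degenerate word does not change. Thus Theorem 3.1 still holds, and Proposition 5.2 decides the identities with the same oracle and time bounds. ∎

## §7. RECOGNIZING PSEUDORECURSIVE VARIETIES

The laws of $\mathcal V_A$ are computed from the machine $M$. Using the second coordinate of $A$, we can therefore locate pseudorecursiveness in the arithmetical hierarchy.

**Theorem 7.1.** *The set of finite systems of semigroup identities that define a pseudorecursive variety is $\Pi^0_4$-complete. The same holds for monoid identities.*

Proof. Let $(R_e)$ be a standard enumeration of the recursively enumerable sets. The set $\{e: R_e\text{ is recursive}\}$ is $\Sigma^0_3$-complete under many-one reductions (see [8, 10]).

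Given a finite basis, $\mathrm{Eq}$ and the sets $\mathrm{Eq}_n$ are uniformly recursively enumerable. So the assertion that every $\mathrm{Eq}_n$ is recursive while $\mathrm{Eq}$ is not is $\Pi^0_4$.

Conversely, let $X$ be a $\Pi^0_4$ set. There is a recursive function $f$ such that $e\in X$ if and only if $R_{f(e,N)}$ is recursive for every $N$. Fix a recursively enumerable, nonrecursive set $K$, and put
$$A^e=(K\times\{0\})\ \cup\ \{(N,m+1): m\in R_{f(e,N)}\}.$$
The set $A^e$ is never recursive, and the sets $A^e_n$ are all recursive exactly when $e\in X$. By Theorems 5.3 and 6.1, the varieties constructed from $A^e$ are pseudorecursive exactly when $e\in X$. ∎
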